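# Nonabelian Poincaré duality after stabilizing on closed manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller proved that on an open manifold the factorization homology of an $E_n$-algebra in spaces has, after stabilizing, the homology of a section space. We prove this for closed manifolds, with finite coefficients and with no hypothesis on the algebra. A closed manifold has no end from which to bring in points, so the stabilization maps must first be constructed. We show that one can add $N$ copies of a point on $H_i(-;\Bbbk)$ whenever $\binom Nj=0$ in $\Bbbk$ for $1\le j\le i/(n-1)$. This condition is optimal when $n$ is odd, and for all $n$ in characteristic 2.

## 1. Introduction

Let $n\ge2$. Let $M$ be a connected smooth $n$-manifold, either closed or the interior of a compact manifold. Let $A$ be a disc algebra on $M$ in spaces (see §2). Examples are $E_n$-algebras when $M$ is parallelized, their analogues for any tangential structure, and bundles of such algebras.

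Fix a coordinate disc $D\cong\mathbb R^n$ in $M$, and let $\pi$ be the commutative monoid $\pi_0A(D)$. There is a scanning map
$$s:\int_MA\longrightarrow\Gamma,$$
where $\Gamma$ is the space of compactly supported sections of a bundle over $M$ with fibre $B^nA(D)$. For an $E_n$-algebra on a parallelized manifold, $\Gamma=\operatorname{Map}_c(M,B^nA)$. Both sides are graded by the abelian group $\Pi=\pi_0\Gamma$. We call this grading *charge*.

### Previous results

* If $\pi$ is a group, $s$ is an equivalence. This is nonabelian Poincaré duality, due to Salvatore [Sa] and Lurie [HA]; see also [AF].
* Suppose $M$ is **open**. Each $a\in\pi$ gives a map $t_a$ that brings in a point labelled $a$ from infinity. Extending work of McDuff [Mc], Miller [Mi, Theorem 1.1] proved that $s$ becomes a homology isomorphism after inverting the $t_a$. He treats parallelized manifolds and, in Salvatore's model, non-parallelizable ones.
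* Suppose $A$ **satisfies homological stability**, with $\pi=\mathbb N$ or $\mathbb N^d$. Kupers and Miller [KM1] proved stability for $\int_MA$ on oriented open manifolds. They also proved that $s$ is a homology isomorphism in a range on **framed** closed manifolds.
* On closed manifolds, mod $p$ periodicity is known for particular families. These include configuration spaces [Na, CP, KM2], their Borel constructions [An], moduli of disconnected submanifolds [Gu], and maps from surfaces to projective spaces [KS]. For configuration spaces, stabilization maps on closed manifolds were constructed by Kupers–Miller [KM2] and Himes [Hi].

Miller's theorem cannot extend to closed manifolds integrally. For configurations on $S^2$, one has $H_1(\Gamma_k;\mathbb Z)=\mathbb Z/(2k-2)$ for large $k$ (see [Mc, KM2]). Inverting an operator of positive charge would instead give groups periodic in $k$.

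### New results

Let $\Bbbk$ be a nonzero commutative ring. All homology has coefficients in $\Bbbk$ unless stated otherwise. For $N\ge1$ put
$$\nu=\min\Big\{j\ge1:\binom Nj\neq0\text{ in }\Bbbk\Big\},\qquad q=(n-1)\nu .$$
For closed $M$, let $M_-$ be the complement of the closed unit ball of $D$, and let $\iota:\int_{M_-}A\to\int_MA$ be the natural map. Since $M_-$ is open, the maps $t_a$ act on $\int_{M_-}A$.

**Theorem A.** *Let $M$ be closed and let $A$ be arbitrary. For $i<q$ there are commuting endomorphisms $\sigma_a$ of $H_i(\int_MA)$ and commuting automorphisms $\sigma_a^+$ of $H_i(\Gamma)$, indexed by $a\in\pi$, with the following properties.*

1. *Both raise charge by $N$ times the charge of $a$, and $s_*\sigma_a=\sigma_a^+s_*$.*
2. *They extend the usual stabilization: $\sigma_a\iota_*=\iota_*(t_a)_*^N$.*
3. *Scanning induces an isomorphism*
$$H_i\Big(\int_MA\Big)\big[\sigma_a^{-1}:a\in\pi\big]\ \xrightarrow{\ \cong\ }\ H_i(\Gamma).$$

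Since $j\binom Nj=N\binom{N-1}{j-1}$, the theorem covers every degree with every coefficient ring $\mathbb Z/m$. In degrees $i\le d$ one can take
$$N=m\cdot\operatorname{lcm}\big(1,\dots,\lfloor d/(n-1)\rfloor\big).$$
For $\Bbbk=\mathbb F_p$ and $N=p^r$ one has $\nu=p^r$. If moreover $\pi=\mathbb N$ and $\int_M^kA$ denotes the part of charge $k$, the theorem reads
$$\operatorname*{colim}_{j}\,H_i\Big(\int_M^{k+jp^r}A;\mathbb F_p\Big)\cong H_i(\Gamma_k;\mathbb F_p)\qquad\text{for } i<(n-1)p^r .$$
No stability, finiteness or orientability is assumed.

The range in Theorem A cannot be improved in general.

**Theorem B.** *Suppose that $n$ is odd, or $2=0$ in $\Bbbk$, or $\nu=1$. For $M=S^n$ there are $A$, $a\in\pi$ and $\ell\in H_q(\int_{M_-}A)$ such that $\iota_*\ell=0$ but $\iota_*(t_a)_*^N\ell\ne0$. Hence no homomorphism in degree $q$ satisfies (2).*

We do not claim optimality in the remaining cases. Particular algebras, such as configuration spaces, can have smaller periods.

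Applying Theorem A to grouplike algebras gives a general periodicity theorem.

**Corollary C.** *Let $M$ be closed, and let $\Gamma$ be the section space of a fibration over $M$ with $(n-1)$-connected fibres. For $i<(n-1)p^r$, the group $H_i(\Gamma_c;\mathbb F_p)$ depends up to isomorphism only on the class of the component $c$ in $\Pi/p^r\Pi$.*

When $A$ does satisfy homological stability, the new maps are isomorphisms in a range. Relative homology below means the homology of a mapping cone.

**Theorem D.** *Let $M$ be open or closed. Suppose $\pi=\mathbb N$, and write $A_k$ for the components of $A(D)$. Let $\lambda:\mathbb N\to[0,\infty)$ be nondecreasing and subadditive, with $\lambda(k)\le k$. If $H_i(A_k,A_{k-1})=0$ for all $k\geq1$ and $i<\lambda(k)$, then*
$$H_i\Big(\Gamma_k,\int_M^kA\Big)=0\qquad\text{for } i<\lambda(k+1).$$
*Consequently, for closed $M$, the map $\sigma_1:H_i(\int_M^kA)\to H_i(\int_M^{k+N}A)$ is an isomorphism for $i<\min(q,\lambda(k+1)-1)$.*

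Every $A$ with $\pi=\mathbb N$ and homological stability admits such a $\lambda$ tending to infinity (§7). For these algebras, Theorem D removes the framing hypothesis from the closed case of [KM1]. It also removes the restriction on tangential structures from their local-to-global principle, a restriction asked about in [KM1, Remark 1.2].

### Method

We lift $a^N$ to the centre of a Postnikov truncation of $C_*(A(D))$. The lift acts inside the disc $D$, so no end of $M$ is needed. The resulting operators depend on choices and are not claimed to come from maps of spaces.

The first obstruction to lifting is the Browder bracket. Its vanishing on $p$th powers is the mechanism of [KM2]. The principle that a high $p$-power of a self-map becomes central goes back to Hopkins–Smith [HS]; compare [RW] in homological stability. Lemma 3 below controls the higher obstructions explicitly, and this gives the sharp range.

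## 2. Conventions and cited results

We work with ∞-categories, and all tensor products and colimits are derived. Let $\mathcal V$ be presentably symmetric monoidal. A *disc algebra on $M$* in $\mathcal V$ is an algebra over the operad $\mathbb E_M$ of [HA, §5.4.5]. Equivalently, it is a $\mathrm{Disk}_n^B$-algebra in the sense of [AF], with $B=M$. Its value on $D$ is an $E_n$-algebra. A lax symmetric monoidal functor carries disc algebras to disc algebras, by acting on the values on single discs.

We use five standard facts.

**(F1) Formal properties** [HA, §§5.5.2–5.5.3; AF, §§3, 5]. The object $\int_WE$ is a sifted colimit of the objects $E(D_1)\otimes\dots\otimes E(D_k)$, indexed by disjoint discs in $W$. It is symmetric monoidal in $W$ and in $E$, and preserves sifted colimits in $E$. It commutes with colimit-preserving symmetric monoidal functors. If $E$ is a disc algebra in commutative algebras, the colimit can be formed in commutative algebras. For a constant commutative algebra $E$ it is the tensor $W\otimes E$.

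**(F2) Excision** [AF, Lemma 3.18]. Let $M=M_-\cup M_+$ be a collar-gluing, so that $M_0=M_-\cap M_+$ is a bicollar of a separating hypersurface. Then, naturally in $E$,
$$\int_ME\simeq\int_{M_-}E\ \otimes_{\int_{M_0}E}\ \int_{M_+}E .$$

**(F3) Group completion and duality** [MS; HA, §5.5.6; AF, §4]. Let $A\to A^+$ be the fibrewise group completion, so that $A^+(D)=\Omega^nB^nA(D)$. Then $H_*(A^+(D))=H_*(A(D))[\pi^{-1}]$. For a fibration with a section and $(n-1)$-connected fibres, compactly supported sections form a grouplike disc algebra. Its factorization homology is the space of compactly supported sections over $M$. In particular $\int_MA^+\simeq\Gamma$, and $s$ is the map $\int_MA\to\int_MA^+$.

**(F4) Centres** [Fr, §3; HA, §5.3.1, especially Theorem 5.3.1.30]. Let $\mathcal V$ be stable and let $E$ be an $E_n$-algebra in $\mathcal V$. Its enveloping algebra is $U_E=\int_{S^{n-1}\times\mathbb R}E$. The $\mathcal V$-valued endomorphism algebra $Z=\operatorname{End}_{U_E}(E)$ refines to an $E_{n+1}$-algebra. Evaluation at the unit is a map of $E_n$-algebras $Z\to E$.

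**(F5) Chains on $E_2$** [McS; BF]. There is a dg operad $\mathcal B$, the second filtration stage of the surjection operad, such that $\mathcal B(k)$ is a bounded complex of free $\Bbbk[\Sigma_k]$-modules equivariantly quasi-isomorphic to $C_*(E_2(k))$. It contains an associative product $\mu$ and a binary operation $h$ of degree one, the cup-one product. With a suitable sign and order of the variables, these satisfy $\partial h=\mu-\mu^{\mathrm{op}}$ and the Hirsch formula
$$h(w,uv)=h(w,u)\,v+(-1)^{(|w|+1)|u|}\,u\,h(w,v).$$

Put $R=C_*(A;\Bbbk)$ and $R^+=C_*(A^+;\Bbbk)$. By (F1) and (F3),
$$\int_MR\simeq C_*\Big(\int_MA\Big),\qquad \int_MR^+\simeq C_*(\Gamma).$$
The group $\Pi$ is the group of coinvariants of the local system $\pi_0A^+$ on $M$. The structure maps of $A$ and $A^+$ add charges. We therefore regard all complexes as $\Pi$-graded, with tensor products adding charges and with no signs coming from charge.

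## 3. Group completion on one disc suffices

A filtered complex is a diagram $\cdots\to X^1\to X^0\to X^{-1}\to\cdots$. These form a symmetric monoidal category $\mathrm{Fil}$ under Day convolution. The functor $\operatorname{gr}X=\bigoplus_jX^j/X^{j+1}$ is symmetric monoidal and preserves colimits.

We use the *diagonal t-structure* on $\mathrm{Fil}$. An object $X$ is connective if $X^j$ is $j$-connective for every $j$. Connective objects are closed under tensor products, and truncation is given by $(\tau_{\le m}X)^j=\tau_{\le m+j}X^j$.

Call $X$ *good* if it is connective and the maps $X^0\to X^{-1}\to\cdots$ are equivalences. Good objects are closed under colimits and tensor products. On them $X\mapsto X^0$ agrees with the colimit functor, so it is symmetric monoidal and preserves colimits. For good $X$, in each degree $i$ and each charge,
$$H_i(\operatorname{gr}X)=0\quad\Longrightarrow\quad H_i(X^0)=0. \tag{3.1}$$
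Indeed, $H_i(X^{i+1})=0$, and one descends through finitely many cofibre sequences.

The Postnikov filtration $C\mapsto(\tau_{\ge j}C)_j$ is lax symmetric monoidal, being the connective cover of the constant filtration. It turns $R\to R^+$ into a map $\widetilde R\to\widetilde R^+$ of disc algebras with good values. Hence $\int_W\widetilde R$ is good, with zeroth term $\int_WR$, and likewise for $R^+$. Put
$$S=\operatorname{gr}\widetilde R,\qquad S^+=\operatorname{gr}\widetilde R^+ .$$

**Lemma 1.** *The map $S\to S^+$ lifts to a map of disc algebras in commutative algebras. The map $\int_WS\to\int_WS^+$ is the localization at the classes coming from $\pi_0A(D')$, for all discs $D'\subset W$.*

*Proof.* The $j$th graded piece of $S(D')$ is $H_j(A(D'))[j]$. Thus $S$ takes values in the heart of the diagonal t-structure on graded complexes. This heart is the ordinary category of graded modules with the Koszul symmetry, and in it $S$ is the disc algebra $D'\mapsto H_*(A(D'))$.

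Configuration spaces of $\mathbb R^n$ are connected, since $n\ge2$. Hence these Pontryagin rings are graded commutative, and all structure maps are ring homomorphisms. The same holds for $S^+$ and for the map $S\to S^+$. The inclusion of the heart is lax symmetric monoidal, which proves the first claim.

By (F3), the second claim holds on a disc. A colimit of localizations of commutative algebras is the localization at the union of the images of the inverted classes. This follows from the universal property by mapping to a test algebra. Now apply (F1). ∎

**Proposition 2.** *For a collar-gluing of $M$ with $M_+\neq\emptyset$, the natural map*
$$\int_{M_-}R\ \otimes_{\int_{M_0}R}\ \int_{M_+}R^+\longrightarrow\int_MR^+$$
*is an equivalence.*

*Proof.* The map is the zeroth term of the corresponding map of good filtered complexes. By (3.1), applied to the cofibre, it suffices to treat the associated graded map
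$$\Phi:=\int_{M_-}S\ \otimes_{\int_{M_0}S}\ \int_{M_+}S^+\longrightarrow\int_MS^+ .$$
Use (F2) to write both sides as two-sided bar constructions. By Lemma 1, this is a map of simplicial commutative algebras and a localization in each simplicial degree. Its realization is therefore a localization of $\Phi$. The inverted classes come from the sets $\pi_0A(D')$ through the algebra map $\int_MS\to\Phi$.

Since $M$ is connected, any disc $D'$ can be moved by an isotopy into $M_+$. Each inverted class therefore equals, already in $H_0(\int_MS)$, a class coming from a disc in $M_+$. That class is invertible in $\int_{M_+}S^+$, hence in $\Phi$. So the localization is an equivalence. ∎

*Remark.* If $M$ is open, take $M_+$ to be a half-disc at the boundary. Then $M_0\cong M_+\cong\mathbb R^n$ and $M_-\cong M$. Since localization is flat, Proposition 2 gives $H_*(\int_MA)[\pi^{-1}]\cong H_*(\Gamma)$. This recovers Miller's theorem in our setting, including the case of bundles of algebras conjectured in [Mi, §1].

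## 4. A binomial lemma

**Lemma 3.** *Let $Z$ be an $E_2$-algebra in $\mathrm{Fil}$, let $e\ge1$, and let $z\in H_0(Z^0/Z^e)$ have charge $c$. Write $\bar z$ for its image in the ring $H_0(Z^0/Z^1)$. Then $\bar z^N$ lifts to a class of charge $Nc$ in $H_0(Z^0/Z^{e\nu})$.*

*Proof.* Let $V$ be the filtered complex of charge $c$ with two generators:

* $x$, of degree $0$ and filtration $0$;
* $y=dx$, of degree $-1$ and filtration $e$.

Maps $V\to Z$ are classified by $H_0$ of $\operatorname{fib}(\Sigma Z^e\to\Sigma Z^0)=Z^0/Z^e$, in charge $c$. So $z$ determines a map $V\to Z$. By (F5), the $E_2$-structure of $Z$ then gives a map in $\mathrm{Fil}$
$$F_N:=\mathcal B(N)\otimes_{\Sigma_N}V^{\otimes N}\longrightarrow Z .$$
A term of $F_N$ containing $j$ copies of $y$ has filtration $ej$. On the zeroth graded piece, the map sends $x^N$ to $\bar z^N$. It therefore suffices to find $b_N\in F_N$ of degree zero such that

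* $b_N\equiv x^N$ modulo terms containing $y$, and
* every term of $db_N$ contains at least $\nu$ copies of $y$.

Work in the free $\mathcal B$-algebra on $V$, with a unit adjoined. Put $\delta(u)=h(y,u)$ and $\delta(1)=0$. Since $y$ is a cycle of degree $-1$, (F5) shows that $\delta$ is a derivation of degree zero satisfying
$$d\delta u-\delta du=yu-(-1)^{|u|}uy .$$
Define
$$b_0=1,\qquad b_{k+1}=\delta b_k+b_kx,\qquad \omega_j=\delta^{j-1}y .$$
This is the recursion for the noncommutative Bell polynomials. The element $b_k$ has degree zero and arity $k$, and $b_k\equiv x^k$ modulo terms containing $y$. The element $\omega_j$ contains $j$ copies of $y$.

We claim that
$$db_k=\sum_{j=1}^k\binom kj\,\omega_j\,b_{k-j}. \tag{4.1}$$
This is clear for $k=0$. Assuming it for $k$, we compute
$$\begin{aligned}
db_{k+1}&=\delta(db_k)+yb_k-b_ky+(db_k)x+b_ky\\
&=\omega_1b_k+\sum_{j=1}^k\binom kj\Big(\omega_{j+1}b_{k-j}+\omega_j(\delta b_{k-j}+b_{k-j}x)\Big)\\
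&=\sum_{j=1}^{k+1}\left(\binom k{j-1}+\binom kj\right)\omega_j\,b_{k+1-j}.
\end{aligned}$$
Pascal's rule proves (4.1). For $k=N$, the terms with $j<\nu$ vanish by the definition of $\nu$. Thus $b_N$ has both required properties. ∎

## 5. Proof of Theorem A

Take the collar-gluing with $M_+=D$ and $M_-$ as in §1, so that $M_0\cong S^{n-1}\times\mathbb R$. Write
$$L=\int_{M_-}R,\qquad U=\int_{M_0}R,\qquad \bar R=\tau_{<q}R(D),\qquad \bar R^+=\tau_{<q}R^+(D).$$
Since $U$ is connective, $\bar R\to\bar R^+$ is a map of left $U$-modules.

**Proposition 4.** *In the homotopy category of left $U$-modules there are commuting endomorphisms $\zeta_a$ of $\bar R$ and commuting endomorphisms $\zeta_a^+$ of $\bar R^+$, for $a\in\pi$, compatible with $\bar R\to\bar R^+$. They have the charge of $a^N$ and induce multiplication by $a^N$ on homology.*

*Proof.* To treat both modules at once, work in the arrow category $\mathcal V=\operatorname{Fun}([1],\mathrm{Fil})$, with the pointwise tensor product and t-structure. Let $E$ be the $E_n$-algebra
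$$E=\big(\widetilde R(D)\to\widetilde R^+(D)\big)$$
in $\mathcal V$. Let $U_E$ and $Z$ be as in (F4). The algebra $U_E$ is connective. Write $Z_{\rm src}$ for the source of the arrow $Z$. It is an $E_{n+1}$-algebra in $\mathrm{Fil}$. Maps from the unit of $\mathcal V$ to an arrow are the same as maps from the unit of $\mathrm{Fil}$ to its source.

For $m\ge1$, let $K_m$ be the filtered complex equal to $\Bbbk$ in filtrations $-m<j\le0$ and zero elsewhere, with identity transition maps between the nonzero terms. It is a commutative algebra: under the identification of filtered complexes with graded $\Bbbk[t]$-modules, it is $\Bbbk[t]/t^m$. For any $X$,
$$(X\otimes K_m)^j=X^j/X^{j+m}.$$
Since $K_m$ is the cofibre of a map between invertible objects,
$$Z\otimes K_m\simeq\operatorname{Hom}_{U_E}(E,E\otimes K_m). \tag{5.1}$$

*Step 1: $a$ is central modulo filtration $n-1$.* Let $T=\tau_{\le n-2}E$ be the diagonal truncation. Then $E\to T$ is a map of $E_n$-algebras.

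The connective $(n-2)$-truncated objects of $\mathcal V$ form a symmetric monoidal $(n-1)$-category. Every $E_n$-algebra in such a category is commutative [HA, Corollary 5.1.1.7]. The inclusion of this category in $\mathcal V$ is lax symmetric monoidal. Hence $T$ underlies a commutative algebra in $\mathcal V$.

It follows that
$$T\otimes E\to T\otimes T\to T$$
is a map of $E_n$-algebras under $E$. It is therefore $U_E$-linear, where $U_E$ acts on the factor $E$ of the source. Inserting $a$ in the first factor gives a $U_E$-linear map $E\to T$, of the charge of $a$, that sends $1$ to $a$.

Because $E$ carries the Postnikov filtration, the map $E\to E\otimes K_{n-1}$ is also the diagonal $(n-2)$-truncation. Since $U_E$ is connective, $T\simeq E\otimes K_{n-1}$ as $U_E$-modules under $E$. By (5.1), we have constructed a class
$$z_a\in H_0\big(Z_{\rm src}^0/Z_{\rm src}^{n-1}\big)$$
whose evaluation at the unit is $a\in H_0(A(D))$.

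*Step 2: lifting the $N$th power.* Apply Lemma 3 with $e=n-1$. It gives a lift of $\bar z_a^N$ to
$$\mathfrak Z:=H_0\big(Z_{\rm src}^0/Z_{\rm src}^{q}\big).$$
Evaluation at the unit is multiplicative, so this lift evaluates to $a^N$.

The ring $\mathfrak Z$ is commutative, since $Z\otimes K_q$ is an $E_{n+1}$-algebra. It acts on $E\otimes K_q$ by $U_E$-linear maps. The term of filtration zero in $E\otimes K_q$ is the arrow $\bar R\to\bar R^+$. The chosen lifts therefore give compatible commuting maps $\zeta_a$ and $\zeta_a^+$, both sending $1$ to $a^N$. They are linear over $U$ and over $\int_{M_0}R^+$, respectively.

*Step 3: the effect on homology.* A small disc in $M_0$ gives a map $R(D)\to U$, through which $H_*(R(D))$ acts on $H_*(\bar R)$ by the Pontryagin product. Hence
$$\zeta_a(u)=\zeta_a(u\cdot1)=u\cdot\zeta_a(1)=ua^N .$$
The same argument applies to $\zeta_a^+$. ∎

*Proof of Theorem A.* The objects $L$ and $U$ are connective, so $L\otimes_U-$ preserves $q$-connective modules. By (F2) and Proposition 2, for $i<q$ we have
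$$H_i\Big(\int_MA\Big)\cong H_i(L\otimes_U\bar R),\qquad H_i(\Gamma)\cong H_i(L\otimes_U\bar R^+).$$
Under these identifications, $s_*$ is induced by $\bar R\to\bar R^+$. Define
$$\sigma_a=(\mathrm{id}\otimes\zeta_a)_*,\qquad\sigma_a^+=(\mathrm{id}\otimes\zeta_a^+)_* .$$
Proposition 4 gives commutativity and (1). Each $\zeta_a^+$ is an equivalence, because $a$ is invertible in $H_*(A^+(D))$.

For (2), the map $\iota_*$ sends $\ell$ to $\ell\otimes1$, and $(t_a)_*$ is right multiplication by the class of $a$ in $H_0(U)$. Thus
$$\sigma_a(\ell\otimes1)=\ell\otimes a^N=\ell a^N\otimes1 .$$

For (3), let $L'$ range over all right $U$-modules and consider the natural transformation
$$H_*(L'\otimes_U\bar R)\big[\zeta_a^{-1}:a\in\pi\big]\longrightarrow H_*(L'\otimes_U\bar R^+).$$
Both sides preserve direct sums. Both take cofibre sequences to long exact sequences, because localization at commuting operators is exact. For $L'=U$ the map is
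$$H_{<q}(A(D))\big[(a^N)^{-1}:a\in\pi\big]\longrightarrow H_{<q}(A^+(D)),$$
which is an isomorphism by (F3). The module $U$ generates all right $U$-modules under shifts, sums and cofibres. So the transformation is always an isomorphism. Taking $L'=L$ proves (3). ∎

*Proof of Corollary C.* The fibration has a section by obstruction theory. Let $A$ be its disc algebra of compactly supported sections. By (F3), $\int_MA\simeq\Gamma$, and $\pi\to\Pi$ is onto. Take $\Bbbk=\mathbb F_p$ and $N=p^r$. The automorphisms $\sigma_a^+$ give the required isomorphisms. ∎

## 6. Proof of Theorem B

**The algebra.** Let $G=K(\Bbbk,n-1)$, modelled by a simplicial $\Bbbk$-module, and let $\kappa\in H^{n-1}(G)$ be its fundamental class. There is a class $\xi\in H_q(G)$ with $\langle\kappa^\nu,\xi\rangle=1$. In the three cases of the theorem, obtain it by pushing forward the fundamental class of $\mathbb{CP}^{q/2}$, $\mathbb{RP}^q$ or $S^{n-1}$, respectively. The map to $G$ is the one classifying the standard generator in degree $n-1$.

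The group $G$ acts by translation on $\Sigma^\infty_+G$, and hence on
$$Q=\Omega^\infty\Sigma_+^\infty G,\qquad Y=\Omega^\infty\Sigma^n\Sigma_+^\infty G .$$
Write $Q_k$, for $k\in\mathbb Z$, for the components of $Q$. Write $g\mapsto[g]$ for the natural map $G\to Q_1$.

The Borel construction $X=Y_{hG}$ is $(n-1)$-connected. Let $A=\operatorname{Map}_c(-,X)$. By (F3), $\iota$ is the inclusion $\Omega^nX\to\operatorname{Map}(S^n,X)$. The space $\Omega^nBG$ is homotopy discrete, so $Q=\Omega^nY$ is a union of components of $\Omega^nX$. Choose $a$ so that $t_a$ is addition of $[0]$ on $Q$.

**The kernel of $\iota_*$.** The constant maps identify $BG$ with a component of $\operatorname{Map}(S^n,BG)$. The preimage of this component in $\operatorname{Map}(S^n,X)$ is $\operatorname{Map}(S^n,Y)_{hG}$. On $Q$, the map $\iota$ is therefore the composite
$$Q\xrightarrow{\ \rho\ }Q_{hG}\longrightarrow\operatorname{Map}(S^n,Y)_{hG},$$
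where $\rho$ is the quotient map. The stable splitting $\Sigma_+^\infty S^n\simeq\mathbb S\vee\Sigma^n\mathbb S$ gives a $G$-equivariant retraction $\operatorname{Map}(S^n,Y)\to Q$. So the second map has a retraction, and $\iota_*$ and $\rho_*$ have the same kernel on $H_*(Q)$.

The map $o_k:G\to Q_k$, $g\mapsto k[g]$, is the orbit map of the point $k[0]$. Hence $\rho o_k$ is nullhomotopic, and $\iota_*(o_k)_*\xi=0$. Put
$$f_k=t_a^N\circ o_k:\quad g\longmapsto k[g]+N[0].$$
It remains to find $k$ with $\rho_*(f_k)_*\xi\ne0$; then $\ell=(o_k)_*\xi$ proves the theorem.

Let $\epsilon:Q\to\mathbb Z[G]\to G$ be the Hurewicz map followed by $\sum k_j[g_j]\mapsto\sum k_jg_j$. Its restriction to $Q_k$ is equivariant when $g\in G$ acts on the target by adding $kg$.

**The case $\nu=1$.** Here $N\neq0$ in $\Bbbk$. Take $k=-N$. The restriction of $\epsilon$ to $Q_0$ is invariant, so it factors through $\rho$. The composite $\epsilon f_k$ is multiplication by $-N$. Thus
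$$\langle\kappa,(\epsilon f_k)_*\xi\rangle=-N\ne0 .$$

**The case $\nu\ge2$.** Here $N=0$ in $\Bbbk$, so $Ng=0$ in $G$. Take $k=1-N$, so that $f_k$ lands in $Q_1$.

The equivariant map $\epsilon:Q_1\to G$ identifies $Q_1$ with the free $G$-space on its homotopy fibre. Consequently the map
$$r:Q_1\to Q_1,\qquad r(w)=(-\epsilon(w))\cdot w,$$
factors up to homotopy through $\rho$. Since $\epsilon f_k(g)=g$, the composite $rf_k$ is homotopic to
$$g\longmapsto(1-N)[0]+N[-g].$$

We detect this map with a total class in the style of Segal [Se]. Let $C=\Bbbk[u]/u^{\nu+1}$, with $u$ in homological degree $n-1$ and zero differential. Either $n-1$ is even or $2=0$ in $\Bbbk$. So $C$ is a commutative dg algebra, and $GL_1C$ is an infinite loop space. Homotopy classes of maps $W\to GL_1C$ form the group of units of $\bigoplus_{j\le\nu}H^{j(n-1)}(W)u^j$ under cup product.

The class $1+\kappa u$ defines a map $G\to GL_1C$. It extends to an infinite loop map $\gamma:Q\to GL_1C$. The composite $\gamma rf_k$ represents $(1-\kappa u)^N$. The coefficient of $u^\nu$ in this class evaluates on $\xi$ to
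$$(-1)^\nu\binom N\nu\ne0 .$$
Hence $\rho_*(f_k)_*\xi\ne0$. ∎

## 7. Proof of Theorem D

The monoid $\mathbb N$ has no nontrivial automorphisms. So $\Pi=\mathbb Z$, and $H_0(A)$ is the constant commutative algebra $P=\Bbbk[a]$, with $a$ of charge one. As in Lemma 1, $P\to S$ is a map of disc algebras in commutative algebras. Put
$$P_M=\int_MP,\qquad S_M=\int_MS,$$
and write $X/a$ for the cofibre of multiplication by $a$ on $X$.

Call a complex *small* if it vanishes in negative charges and its homology in charge $k$ vanishes in degrees below $\lambda(k)$. Small complexes include $\Bbbk$ and are closed under colimits and extensions. By subadditivity of $\lambda$, they are closed under tensor products.

*Step 1: $\Bbbk\otimes_{P_M}S_M$ is small.* By (F1), this complex is $\int_M(\Bbbk\otimes_PS)$. The value of $\Bbbk\otimes_PS$ on a disc is equivalent to $S(D)/a$. Its homology in degree $i$ and charge $k\geq1$ is
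$$\operatorname{coker}\big(H_iA_{k-1}\to H_iA_k\big)\ \oplus\ \ker\big(H_{i-1}A_{k-1}\to H_{i-1}A_k\big).$$
This vanishes for $i<\lambda(k)$ by hypothesis. So the factorization homology is a colimit of tensor products of small complexes, and is small.

*Step 2: $P_M/a$ is small.* By (F1), $P_M$ is the simplicial polynomial ring on a simplicial model of $M$. Its part of charge $k$ is the chain complex of the symmetric power $SP^kM$, and multiplication by $a$ adds a basepoint. For connected $M$, the groups $H_i(SP^kM,SP^{k-1}M)$ vanish for $i<k$ [DP, §12]. Now use $\lambda(k)\le k$.

*Step 3: $S_M/a$ is small.* Filter the $P_M$-module $P_M/a$ by charge. Each graded piece is concentrated in one charge, so $P_M$ acts on it through its part of charge zero, which is $\Bbbk$. Hence
$$S_M/a=(P_M/a)\otimes_{P_M}S_M$$
has a filtration, finite in each charge, with graded pieces
$$(P_M/a)_j\otimes\big(\Bbbk\otimes_{P_M}S_M\big).$$
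These are small by Steps 1 and 2.

*Step 4: conclusion.* By Lemma 1, $\int_MS^+=S_M[a^{-1}]$. In charge $k$, the cofibre of $S_M\to S_M[a^{-1}]$ is a sequential colimit of iterated extensions of the complexes $(S_M/a)_j$ with $j>k$. Its homology therefore vanishes below degree $\lambda(k+1)$.

This cofibre is the associated graded of the cofibre of $\int_M\widetilde R\to\int_M\widetilde R^+$, which is good. So (3.1) gives the vanishing in Theorem D.

In particular, for $i<\lambda(k+1)-1$, the map $s_*$ is an isomorphism in degree $i$ in every charge at least $k$. The statement about $\sigma_1$ now follows from Theorem A(1). ∎

For open $M$, stabilization acts on $\Gamma$ by an equivalence. So $t_1$ is likewise a homology isomorphism for $i<\lambda(k+1)-1$.

Finally, suppose only that $A$ has homological stability. Choose an integer-valued $f\ge1$ tending to infinity, with $f(1)=1$, such that $H_i(A_k,A_{k-1})=0$ for $i<f(k)$. Put
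$$\lambda(k)=\min\Big\{\sum_lf(k_l):k_l\geq1,\ \sum_lk_l\ge k\Big\}.$$
This function is nondecreasing and subadditive, and $\lambda(k)\le\min(k,f(k))$. A bound on $\sum f(k_l)$ bounds both the number of terms and each $k_l$. Hence $\lambda$ tends to infinity, as claimed in §1.
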